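\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Sharp large time behavior for the Vlasov-Navier-Stokes system\\ on the whole space with large fluid data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
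\maketitle

\begin{abstract}
We consider weak solutions of the Vlasov-Navier-Stokes system on $\R^3\times\R^3$. For an arbitrary initial fluid velocity in $L^2$ and a sufficiently dilute cloud of particles, we prove that the particle density stays bounded and that the energy tends to zero. The same holds for dense clouds of small energy. The energy inherits every decay rate $t^{-\alpha}$, $0\le\alpha\le5/2$, of the heat flow of the total momentum. If the initial velocity is integrable, $t^{3/2}\E(t)$ has an explicit limit. The main point is that, by incompressibility, the compression of the particles is quadratic in the velocity gradient, so that the density can be bounded without any decay estimate. Without any smallness, we show that the fluid always comes to rest, and that the same energy asymptotics hold if the $L^{3/2}$ norm of the density grows sublinearly.
\end{abstract}

\section{Introduction}

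This paper concerns the Vlasov-Navier-Stokes system on $\R^3\times\R^3$,
\begin{align}
\label{vlasov}\pa_t f+v\cdot\na_x f+\dv_v[f(u-v)]&=0,\\
\label{ns}\pa_t u+u\cdot\na u-\Delta u+\na p&=F:=j_f-\rho_f u,\\
\label{incomp}\dv u&=0,
\end{align}
where $\rho_f=\int f\dd v$ and $j_f=\int vf\dd v$. It models a spray: particles with distribution function $f(t,x,v)$ are dragged by a viscous fluid with velocity $u(t,x)$, and act back on it through the Brinkman force $F$.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$. The \emph{energy} and the \emph{dissipation} are
\begin{align*}
\E(t)&:=\tfrac12\|u(t)\|_2^2+\K(t), & \K(t)&:=\tfrac12\iint f|v|^2\dd v\dd x,\\
\D(t)&:=\|\na u(t)\|_2^2+\D_f(t), & \D_f(t)&:=\iint f|v-u|^2\dd v\dd x.
\end{align*}

\begin{defi}
An initial condition $(u_0,f_0)$ is \emph{admissible} if $u_0\in L^2(\R^3)$, $\dv u_0=0$, $0\le f_0\in L^1\cap L^\infty(\R^6)$ and $|v|^2f_0\in L^1(\R^6)$. We do not normalize the mass $M:=\iint f_0\dd v\dd x$. For $q>0$ we set
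$$N_q(f_0):=\|(1+|v|)^qf_0\|_{L^\infty(\R^6)}.$$
\end{defi}

\begin{defi}
A \emph{global weak solution} with admissible data $(u_0,f_0)$ is a pair
$$u\in \mathscr C_w(\R_+;L^2)\cap L^2_{\rm loc}(\R_+;H^1),\qquad 0\le f\in L^\infty_{\rm loc}(\R_+;L^1\cap L^\infty)$$
which takes these data, solves \eqref{ns}--\eqref{incomp} in the sense of distributions and \eqref{vlasov} in the renormalized sense, and satisfies
\begin{equation}\label{energy}
\E(t)+\int_s^t\D(\tau)\dd\tau\le\E(s)\qquad\text{for all }t\ge s,
\end{equation}
for $s=0$ and almost every $s>0$. The times $s$ for which \eqref{energy} holds are called \emph{good}.
\end{defi}

Such solutions exist for all admissible data (see \cite{BDGM}, and \cite{HK} for the whole space). They are not known to be unique, and our results apply to each of them.

\subsection{The small data theory}

Han-Kwan \cite{HK} proved that $\E(t)=O(t^{-\alpha})$ for every $\alpha<3/2$, when both $\E(0)$ and $\|f_0\|_{L^1_vL^\infty_x}$ are small. He takes $u_0\in H^1\cap B^{2-2/p}_{p,p}$ with $p>3$, and uses that $e^{t\Delta}u_0$ decays as for integrable data. The function $f_0$ has a moment of order larger than $3$, and $N_q(f_0)<\infty$ for some $q>p+3$.

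The best result known to us is due to Danchin \cite{Dan}. He assumes that $u_0\in L^1$, that $\|u_0\|_{H^{1/2}}^2+\K(0)$ is small and that $N_q(f_0)<\infty$ for some $q>5$.\footnote{For data that are small in $H^1$, he only needs $|v|^2f_0\in L^1_vL^\infty_x$. This localization is not comparable with ours.} He obtains $\E(t)=O(t^{-3/2})$, $\D(t)=O(t^{-5/2})$, and the convergence of $\rho_f(t)$ in $\dot W^{-1,1}$ at the rate $t^{-1/4}$.

Both works follow the scheme introduced on the torus by Han-Kwan, Moussa and Moyano \cite{HKMM}.
\begin{enumerate}
\item A bound on $\rho_f$ in $L^\infty$ forces the energy to decay.
\item If this decay is fast enough, it yields
\begin{equation}\label{L1lip}
\int\|\na u\|_\infty\dd t\ll1,
\end{equation}
and \eqref{L1lip} gives back the bound on $\rho_f$, by a change of variables in the spirit of Bardos and Degond \cite{BD}.
\end{enumerate}
The second step requires some integrability of $u_0$ beyond $L^2$. In \cite{Dan}, $u_0\in L^p$ with $p<6/5$ is enough, and it is asked whether such a condition can be dropped. Related small data results for monokinetic and multiphase versions of the system are in \cite{HTZ,Dan2,Lem}. Large fluid velocities were treated on the two-dimensional torus by Danchin and Shou \cite{DS}. We know of no corresponding result in dimension three.

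\subsection{Main results}

Let $\PP$ be the Leray projector. We compare $u$ with the heat flow of the total momentum,
$$h(t):=e^{t\Delta}(u_0+\PP j_{f_0}).$$
Since $j_{f_0}\in L^1$, the norm $\|h(t)\|_2$ is finite for $t>0$ and decreases to $0$. All symbols $O$ and $o$ refer to $t\to+\infty$.

\begin{thm}\label{main}
Let $q>4$. There is $C_0>0$, depending only on $q$, with the following property. Let $(u_0,f_0)$ be admissible with $N:=N_q(f_0)<\infty$, and set $\Lambda:=M(N^{2/3}+N^6)$. Assume either
\begin{equation}\label{H1}\tag{H1}
C_0\,\Lambda\,\E(0)\,e^{C_0\E(0)^2}\le1,
\end{equation}
or
\begin{equation}\label{H2}\tag{H2}
C_0\|u_0\|_{\dot H^{1/2}}\le1\quad\text{and}\quad C_0\,\Lambda\big(\K(0)+M\|u_0\|_{\dot H^{1/2}}^2\big)\le1.
\end{equation}
Then every global weak solution with these data satisfies the following.
\begin{enumerate}[(i)]
\item We have $\rho_f\in L^\infty(\R_+\times\R^3)$, $u\in L^2(T_\star,+\infty;W^{1,\infty})$ for some $T_\star$, and $\E(t)\to0$.
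\item Let $\alpha\in[0,5/2]$ be such that $\|h(t)\|_2^2=O(t^{-\alpha})$. Then $\E(t)=O(t^{-\alpha})$. If $\alpha<5/2$, then moreover
\begin{equation}\label{profile}
\|u(t)-h(t)\|_2^2+\K(t)=o(t^{-\alpha}).
\end{equation}
\item If $u_0\in L^1(\R^3)$, one can take $\alpha=3/2$, and
\begin{equation}\label{limit}
\lim_{t\to+\infty}t^{3/2}\E(t)=\frac{|J|^2}{3(8\pi)^{3/2}},\qquad J:=\iint vf_0\dd v\dd x.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Condition \eqref{H1} holds as soon as one of $M$, $N$, $\E(0)$ is small enough in terms of the other two. For example, take any admissible $(u_0,f_0)$ with $N_q(f_0)<\infty$, and replace $f_0$ by $\eps^3f_0(\eps x,v)$. This changes none of $u_0$, $M$, $J$, $\E(0)$, and \eqref{H1} holds for small $\eps$. So the fluid velocity, the mass and the energy may all be large.
\end{rem}

\begin{rem}
Condition \eqref{H2} involves neither the size of $\|u_0\|_2$ nor any further integrability of $u_0$. Under \eqref{H2}, the proof gives $u\in L^2(\R_+;\dot H^{3/2}\cap L^\infty)$. This answers the question of \cite{Dan} recalled above, as far as global regularity and the density bound are concerned.
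\end{rem}

\begin{rem}
By \eqref{limit}, the rate $t^{-3/2}$ is attained exactly when $J\neq0$. If $J=0$ and $(1+|x|)(|u_0|+|j_{f_0}|)\in L^1$, then (ii) applies with $\alpha=5/2$. The range $[0,5/2]$ is that of Wiegner's theorem \cite{Wie} for the Navier-Stokes equations, and it cannot be enlarged, even for $f=0$ \cite{Sch2}.
\end{rem}

Let $W_1$ be the Wasserstein distance between measures of equal mass, defined by couplings.

\begin{coro}\label{cor}
In the setting of Theorem~\ref{main}(ii), $\D(t)=O(t^{-\alpha-1})$. If $\alpha>1/2$, there is $\rho^\infty\in L^1\cap L^\infty(\R^3)$ such that
$$W_1\big(f(t),\rho^\infty\otimes\delta_{v=0}\big)=O(t^{1/4-\alpha/2}).$$
For $u_0\in L^1$, this rate is $t^{-1/2}$.
\end{coro}

The next result requires no smallness and no pointwise decay of $f_0$.

\begin{thm}\label{cond}
Let $(u,f)$ be any global weak solution with admissible data.
\begin{enumerate}[(a)]
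\item We have $\|u(t)\|_2\to0$.
\item If $\int_0^\infty(1+\|\rho_f(t)\|_{3/2})^{-1}\dd t=+\infty$, then $\E(t)\to0$.
\item If $\|\rho_f(t)\|_{3/2}=o(t)$, then conclusions (ii) and (iii) of Theorem~\ref{main} hold.
\end{enumerate}
\end{thm}

Since $\|\rho_f\|_{3/2}\le M^{2/3}\|\rho_f\|_\infty^{1/3}$, part (c) covers any growth $\|\rho_f(t)\|_\infty=o(t^3)$. The conditional theorem of \cite{HK} requires a bounded density.

One would like to have \eqref{limit} for all admissible data with $u_0\in L^1$. We have neither proved nor disproved this. By Theorem~\ref{cond}, the only possible obstruction is a concentration of the particles in space. The following example shows that \eqref{vlasov}, \eqref{incomp} and \eqref{energy} are not enough to exclude it.

\begin{propo}\label{trap}
There is a smooth pair $(u,f)$, with $f\ge0$ and with compact supports at each time, which satisfies \eqref{vlasov}, \eqref{incomp} and $\E'+\D\le0$, and for which $\E(t)\to1/2$.
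\end{propo}

This pair is not claimed to solve \eqref{ns}, so it is not a counterexample for the coupled system.

\medskip

The proof of Theorem~\ref{main} separates the density bound from the decay. We replace \eqref{L1lip} by
$$\int\|\na u\|_\infty^2\dd t\ll1.$$
This is possible because, in the Jacobian of the change of variables, the term that is linear in $\na u$ is a multiple of $\dv u$. A formal version of this cancellation, for particles of small inertia, goes back to Maxey \cite{Max}. Square integrability in time is what the dissipation provides, so the bootstrap closes with no time weight. It can then be started at a late time, when the Leray solution has become small.

For the decay we use the Fourier splitting of Schonbek \cite{Sch} and Wiegner \cite{Wie}, as in \cite{HK}. We apply it to the equation for $u+j_f$, from which the Brinkman force is absent. This gives the whole range of rates and the profile $h$.

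Section~\ref{sec2} proves Theorem~\ref{cond}. Section~\ref{sec3} contains local estimates and facts on the Navier-Stokes equations, and Section~\ref{sec4} the change of variables. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{sec5}, and Proposition~\ref{trap} in Section~\ref{sec6}.

\section{Large time behavior for arbitrary data}\label{sec2}

In this section $(u,f)$ is any global weak solution, and constants may depend on it.

\subsection{Characteristics and balance laws}

The field $b=(v,u-v)$ belongs to $L^1_{\rm loc}(\R_+;W^{1,1}_{\rm loc}(\R^6))$ and has divergence $-3$. Moreover $|b|/(1+|v|)\in L^1_{\rm loc}(\R_+;L^1+L^\infty)$, since the integral of $|u|/(1+|v|)$ over $\{1+|v|<|u|\}$ is at most $C\|u\|_3^3$. By the DiPerna-Lions theory \cite{DPL}, $b$ has an almost everywhere defined flow $Z=(X,V)(s;t,z)$, with $Z(t;t,z)=z=(x,v)$, and
\begin{equation}\label{rep}
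f(t,z)=e^{3(t-s)}f(s,Z(s;t,z)).
\end{equation}
The map $Z(s;t,\cdot)$ pushes $f(t)$ forward to $f(s)$. In particular the mass is conserved. Integrating $\dot V=u(\cdot,X)-V$ gives
\begin{equation}\label{duhv}
v=e^{s-t}V(s;t,z)+\int_s^te^{\tau-t}u(\tau,X(\tau;t,z))\dd\tau.
\end{equation}

Differentiate $|V|^2$ and $Ve^{-i\xi\cdot X}$ along the flow and integrate against $f_0$. All terms are integrable by \eqref{energy}, and we obtain
\begin{gather}
\label{kin}\K'=\iint fv\cdot(u-v)\dd v\dd x=-\D_f-\int F\cdot u\dd x,\\
\label{mom}\pa_tj_f+\dv\Pi=-F,\qquad\Pi:=\int v\otimes v\,f\dd v.
\end{gather}
Subtracting \eqref{kin} from \eqref{energy} shows that, starting from any good time, $u$ satisfies the energy inequality of the Navier-Stokes equations with source $F$. It is thus a Leray solution of these equations.

By the Cauchy-Schwarz and H\"older inequalities,
\begin{equation}\label{Fp}
\|F\|_p\le\|\rho_f\|_\sigma^{1/2}\D_f^{1/2},\qquad\frac1p=\frac12+\frac1{2\sigma},\quad1\le\sigma\le\infty.
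\end{equation}
Finally, $\frac12|v|^2\le|v-u|^2+|u|^2$ and the Sobolev inequality $\|u\|_6^2\le C_S\|\na u\|_2^2$ give
\begin{equation}\label{coer}
\K\le\kappa\,\D,\qquad\kappa(t):=1+C_S\|\rho_f(t)\|_{3/2}.
\end{equation}

\subsection{Low frequencies}

We use the unitary Fourier transform, and set $I(t):=\int_0^t\E(s)\dd s$.

\begin{lem}\label{low}
For $t>0$ and almost every $\xi$,
\begin{equation}\label{lowpt}
|\hat u-\hat h|(t,\xi)\le C\sqrt{M\E(t)}+C\int_0^te^{-(t-s)|\xi|^2}\Big(|\xi|^2\sqrt{M\E(s)}+|\xi|\E(s)\Big)\dd s.
\end{equation}
Consequently, for all $L\ge1$,
\begin{equation}\label{lowint}
\int_{|\xi|\le L/\sqrt t}|\hat u-\hat h|^2(t,\xi)\dd\xi\le C(1+M)L^7\,t^{-5/2}(1+I(t))^2.
\end{equation}
\end{lem}

\begin{proof}
The Duhamel formula for \eqref{ns} reads
$$\hat u(t)=e^{-t|\xi|^2}\hat u_0+\int_0^te^{-(t-s)|\xi|^2}\PP(\xi)\big[\hat F-i\,\widehat{u\otimes u}\,\xi\big]\dd s.$$
We insert $\hat F=-\pa_s\hat\jmath_f-i\hat\Pi\xi$ and integrate by parts in $s$:
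$$\hat u(t)-\hat h(t)=-\PP(\xi)\hat\jmath_f(t)+\int_0^te^{-(t-s)|\xi|^2}\PP(\xi)\big[|\xi|^2\hat\jmath_f-i(\hat\Pi+\widehat{u\otimes u})\xi\big]\dd s.$$
Since $\|j_f\|_1\le\sqrt{2M\E}$ and $\|\Pi\|_1+\|u\otimes u\|_1\le2\E$, this gives \eqref{lowpt}.

By \eqref{energy}, $\E(t)\le I(t)/t$. Also $(\int_0^t\sqrt\E)^2\le tI(t)$. For $|\xi|\le L/\sqrt t$, the square of the right-hand side of \eqref{lowpt} is therefore at most $CL^4t^{-1}(MI+I^2)$, and \eqref{lowint} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{cond}}

Set $\bar\E(t):=\sup_{\tau\ge t}\E(\tau)$. This function is nonincreasing, it equals $\E$ at good times, and $\int_t^\infty\D\le\bar\E(t)$.

\medskip\noindent\emph{Proof of (a).} By \eqref{lowpt}, $|\hat u(t,\xi)|\le|\hat u_0(\xi)|+C(1+|\xi|^{-1})$, which is square integrable near $0$. Hence
$$\|u(s)\|_2^2\le\omega(\delta)+\delta^{-2}\D(s),$$
where $\omega$ is independent of $s$ and $\omega(\delta)\to0$ as $\delta\to0$. Choose a good time $s_t\in[t-1,t]$ with $\D(s_t)\le\int_{t-1}^t\D$. Then $\D(s_t)\to0$, so $\|u(s_t)\|_2\to0$. By \eqref{kin}, $|\K'|\le\sqrt{2\E(0)\D}$. Thus \eqref{energy} gives
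$$\tfrac12\|u(t)\|_2^2\le\tfrac12\|u(s_t)\|_2^2+\int_{t-1}^t\sqrt{2\E(0)\D}\dd\tau\longrightarrow0.$$

\noindent\emph{Proof of (b).} If $\E$ does not tend to $0$, then $\bar\E\ge c>0$. By (a), $\K(s)\ge c/2$ for almost every large $s$. Then \eqref{coer} gives $1/\kappa\le2\D/c$, which is integrable, a contradiction.

\medskip\noindent\emph{Proof of (c).} By Plancherel's theorem and \eqref{coer}, for $L\ge1$,
\begin{equation}\label{split}
\E(s)\le\frac12\int_{|\xi|\le L/\sqrt s}|\hat u(s)|^2\dd\xi+\Big(\frac s{2L^2}+\kappa(s)\Big)\D(s).
\end{equation}

\emph{Step 1: the rate.} Take $L=4$ and a good time $s\in[t,2t]$ with $\D(s)\le\bar\E(t)/t$. For large $t$ we have $\kappa(s)\le t/16$, so \eqref{split} and \eqref{lowint} give
\begin{equation}\label{dyadic}
\bar\E(2t)\le\tfrac18\bar\E(t)+\|h(t)\|_2^2+Ct^{-5/2}(1+I(2t))^2.
\end{equation}
If the last two terms are $O(t^{-\beta})$ with $\beta\le5/2$, then $(2t)^\beta\bar\E(2t)\le2^{-1/2}t^\beta\bar\E(t)+C$, and hence $\bar\E(t)=O(t^{-\beta})$.

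We use this at most three times. First, $I(t)=O(t)$ allows $\beta=\min(\alpha,1/2)$. If $\alpha>1/2$, we then have $I(t)=O(t^{1/2})$, which allows $\beta=\min(\alpha,3/2)$. If $\alpha>3/2$, then $I$ is bounded, which allows $\beta=\alpha$. Thus $\bar\E(t)=O(t^{-\alpha})$.

\emph{Step 2: the profile.} Let $\alpha<5/2$. By Step 1, $I(t)$ is $O(t^{1-\alpha})$, $O(\log t)$ or $O(1)$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. In each case \eqref{lowint} gives, for fixed $L$,
\begin{equation}\label{lowo}
\int_{|\xi|\le L/\sqrt t}|\hat u-\hat h|^2(t,\xi)\dd\xi=o(t^{-\alpha}).
\end{equation}
We also have $\|\na h(t)\|_2^2\le Ct^{-1}\|h(t/2)\|_2^2\le Ct^{-\alpha-1}$ for large $t$.

Fix $\theta\in(0,1/2)$ and choose a good time $s\in[(1-\theta)t,t]$ with $\D(s)\le C\theta^{-1}t^{-\alpha-1}$. The bound on $\na h$ gives $\|h(s)\|_2^2\le\|h(t)\|_2^2+C\theta t^{-\alpha}$. From $\E(t)\le\E(s)$, \eqref{split} and \eqref{lowo}, we get
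$$\limsup_{t\to\infty}t^\alpha\big(\E(t)-\tfrac12\|h(t)\|_2^2\big)\le C\theta+C\theta^{-1}L^{-2}.$$
Letting $L\to\infty$ and then $\theta\to0$ shows that this upper limit is at most $0$.

Next, split the scalar product $\langle u-h,h\rangle$ at $|\xi|=L/\sqrt t$. The low frequencies contribute $o(t^{-\alpha})$, by \eqref{lowo}. The others contribute at most $\|u-h\|_2\sqrt t\,\|\na h\|_2/L\le Ct^{-\alpha}/L$. So $\langle u-h,h\rangle=o(t^{-\alpha})$. Now \eqref{profile} follows from the identity
$$\tfrac12\|u-h\|_2^2+\K=\E-\tfrac12\|h\|_2^2-\langle u-h,h\rangle.$$

\emph{Step 3: the constant.} If $u_0\in L^1$, then $\hat u_0$ is continuous and $\xi\cdot\hat u_0=0$, so $\hat u_0(0)=0$. By scaling and dominated convergence,
$$t^{3/2}\|h(t)\|_2^2\longrightarrow\frac1{(2\pi)^3}\int e^{-2|\eta|^2}|\PP(\eta)J|^2\dd\eta=\frac{2|J|^2}{3(8\pi)^{3/2}}.$$
Together with \eqref{profile} for $\alpha=3/2$, this proves \eqref{limit}.\qed

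\section{Preliminary estimates}\label{sec3}

From now on $q>4$ and $N_q(f_0)<\infty$. Unless stated otherwise, $C$ depends only on $q$. We shall use the heat kernel estimate
\begin{equation}\label{heat}
\|\na^ke^{t\Delta}\PP g\|_r\le C_{k,p,r}\,t^{-\frac k2-\frac32(\frac1p-\frac1r)}\|g\|_p,\qquad1<p<\infty,\quad p\le r\le\infty.
\end{equation}

\subsection{Bounds on finite time intervals}

Leray solutions without source belong to $L^1_{\rm loc}(\R_+;L^\infty)$ \cite{FGT}. For the coupled system this was shown in \cite{HKMM}, using a moment of order larger than $3$. We need a quantitative version, and we prove it without that moment.

\begin{propo}\label{local}
For every global weak solution, $U(t):=\int_0^t\|u\|_\infty\dd s$ is finite for all $t$, and
\begin{gather}
\label{Ubound}U(t)\le C\big(t^{1/4}\E(0)^{1/2}+\E(0)\big)+Ct^{9/16}\E(0)^{1/2}\sup_{[0,t]}\|\rho_f\|_4^{1/2},\\
\label{Nbound}N_q(f(t))\le e^{3t}(1+U(t))^qN_q(f_0),\\
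\label{rhoN}\|\rho_f(t)\|_\infty+\|j_f(t)\|_\infty\le CN_q(f(t)).
\end{gather}
\end{propo}

\begin{proof}
Write $u=e^{t\Delta}u_0+B+u_F$, where
$$B(t):=-\int_0^te^{(t-s)\Delta}\PP\dv(u\otimes u)\dd s,\qquad u_F(t):=\int_0^te^{(t-s)\Delta}\PP F\dd s.$$

\emph{Step 1: the fluid terms.} By \eqref{heat}, $\int_0^t\|e^{s\Delta}u_0\|_\infty\dd s\le Ct^{1/4}\E(0)^{1/2}$. Bounding $\|B\|_\infty$ by $\|\hat B\|_1$ and integrating the heat multiplier in time, we find
$$\int_0^t\|B\|_\infty\dd s\le C\int_0^t\iint\frac{|\hat u(s,\eta)||\hat u(s,\zeta)|}{|\eta+\zeta|}\dd\eta\dd\zeta\dd s\le C\int_0^t\|\na u\|_2^2\dd s\le C\E(0).$$
The second inequality is Schur's test for the symmetric kernel $(|\eta||\eta+\zeta||\zeta|)^{-1}$, whose integral against $|\zeta|^{-3/2}$ equals $C|\eta|^{-3/2}$.

\emph{Step 2: $\rho_f\in L^\infty(0,T;L^4)$ for every $T$.} In this step constants may depend on $T$ and on the solution. Since $f$ and $\K$ are bounded on $[0,T]$, the usual interpolation in velocity gives $\rho_f\in L^\infty(0,T;L^{5/3})$. It is then enough to show that $\rho_f\in L^\infty(0,T;L^\sigma)$ implies $\rho_f\in L^\infty(0,T;L^\tau)$ for
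$$(\sigma,\tau)=\big(\tfrac53,\tfrac{19}{10}\big),\quad\big(\tfrac{19}{10},\tfrac52\big),\quad\big(\tfrac52,4\big).$$
Set $k=3(\tau-1)>2$ and $r=k\sigma/(\sigma-1)$, and let $p<2$ be given by \eqref{Fp}. Each pair satisfies $(3-\sigma)(\tau-1)<2(\sigma-1)$, which is equivalent to $1/p-1/r<2/3$. So $u_F\in L^1(0,T;L^r)$, by \eqref{Fp} and \eqref{heat}.

Let $G(t,z):=\int_0^t|u_F(s,X(s;t,z))|\dd s$ and $\mu(t,x):=\int fG^k\dd v$. The Minkowski and H\"older inequalities give
$$\|\mu(t)\|_1^{1/k}\le\int_0^t\Big(\int\rho_f|u_F|^k\dd x\Big)^{1/k}\dd s\le\int_0^t\|\rho_f\|_\sigma^{1/k}\|u_F\|_r\dd s\le C.$$
By \eqref{duhv} and Step 1, $|v|\le|V(0;t,z)|+C+G(t,z)$. Let $\lambda\ge1$. On the set $\{G\le\lambda\}$, formula \eqref{rep} yields $f\le C(1+(|v|-C-\lambda)_+)^{-q}$. Therefore
$$\rho_f\le C\lambda^3+\lambda^{-k}\mu.$$
The choice $\lambda=1+\mu^{1/(k+3)}$ gives $\rho_f\le C+C\mu^{1/\tau}$. As $\|\rho_f\|_1=M$, it follows that $\rho_f\in L^\infty(0,T;L^\tau)$.

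\emph{Step 3: conclusion.} By \eqref{Fp} with $\sigma=4$ and $p=8/5$,
$$\|u_F(t)\|_\infty\le C\int_0^t(t-s)^{-15/16}\|\rho_f\|_4^{1/2}\D_f^{1/2}\dd s.$$
Integrating in time and using Step 1 gives \eqref{Ubound}, whose right-hand side is finite by Step 2. By \eqref{duhv}, $1+|v|\le(1+U(t))(1+|V(0;t,z)|)$, so \eqref{Nbound} follows from \eqref{rep}. Finally \eqref{rhoN} holds because $q>4$.
\end{proof}

\subsection{The Navier-Stokes equations with a small source}

The next statement is classical. It combines the Fujita-Kato theorem \cite{FK} with a source in $L^2_t\dot H^{-1/2}\supset L^2_tL^{3/2}$, weak-strong uniqueness, and the $H^1$ energy estimate. See \cite[Chapter 3]{CDGG} and \cite[Section 5]{HKMM}.

\begin{propo}\label{FK}
There are universal constants $\eps_\star,C>0$ such that the following holds. Let $u$ be a Leray solution on $[0,T]$ of the Navier-Stokes equations with source $F\in L^2(0,T;L^{3/2}\cap L^2)$. If $b:=\|u(0)\|_{\dot H^{1/2}}+\|F\|_{L^2(0,T;L^{3/2})}\le\eps_\star$, then
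$$\|u\|_{L^4(0,T;\dot H^1)}+\|u\|_{L^2(0,T;\dot H^{3/2})}\le Cb.$$
If in addition $u(s)\in H^1$, then $u\in L^2(s,T;H^2)\cap H^1(s,T;L^2)$ and
$$\|\na u\|_{L^\infty(s,T;L^2)}+\|\na^2u\|_{L^2(s,T;L^2)}\le C\big(\|\na u(s)\|_2+\|F\|_{L^2(s,T;L^2)}\big).$$
\end{propo}

We deduce a Lipschitz bound that is square integrable in time. Below, $\mathscr C^1_b$ is the space of bounded $\mathscr C^1$ functions with bounded gradient, and norms over $(1,T)$ are zero if $T\le1$.

\begin{lem}\label{NS}
There are universal constants $\eps_0,C>0$ such that the following holds. Let $u$ be a Leray solution on $[0,T]$ with source $F$, and assume
$$a:=\|u(0)\|_{\dot H^{1/2}}+\|F\|_{L^2(0,T;L^{4/3})}+\|F\|_{L^2(0,T;L^4)}\le\eps_0.$$
Then $u\in L^2(1,T;\mathscr C^1_b)$ and
$$\|u\|_{L^2(0,T;L^\infty)}+\|\na u\|_{L^2(1,T;L^\infty)}\le Ca\le\tfrac14.$$
\end{lem}

\begin{proof}
For small $\eps_0$, Proposition~\ref{FK} applies by interpolation. We use the Hardy-Littlewood-Sobolev inequality in time: convolution with $t^{-\theta}$ maps $L^m$ to $L^2$ if $1<m<2$ and $1/m+\theta=3/2$.

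We first bound the three terms of the Duhamel formula in $L^2_tL^\infty$. The free term is controlled by $\|u(0)\|_{\dot B^{-1}_{\infty,2}}\le C\|u(0)\|_{\dot H^{1/2}}$, see \cite[Theorem 2.34]{BCD}. For the source, \eqref{heat} gives the kernel $\min(t^{-3/8},t^{-9/8})$, which belongs to $L^1(\R_+)$. For the convection term, $\|u\cdot\na u\|_2\le\|u\|_6\|\na u\|_3$ has norm at most $Ca^2$ in $L^{4/3}(0,T)$, and the kernel is $t^{-3/4}$. Hence $\|u\|_{L^2(0,T;L^\infty)}\le Ca$.

Let now $T>1$. There is $s\in(0,1/2)$ with $\|\na u(s)\|_2\le Ca$. So on $(1/2,T)$, the norms of $\na u$ in $L^\infty_tL^2$ and of $\na^2u$ in $L^2_tL^2$ are at most $Ca$. Since
$$\|u\cdot\na u\|_4\le\|u\|_{12}\|\na u\|_6\le C\|\na u\|_2^{3/4}\|\na^2u\|_2^{5/4},$$
we get $\|u\cdot\na u\|_{L^{8/5}(1/2,T;L^4)}\le Ca^2$. For $t\ge1$, the Duhamel formula started at $t-1/2$ gives
$$\|u(t)\|_{\mathscr C^1_b}\le C\|u(t-\tfrac12)\|_\infty+C\int_{t-1/2}^t(t-s)^{-7/8}\big(\|F\|_4+\|u\cdot\na u\|_4\big)\dd s.$$
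The right-hand side has norm at most $Ca$ in $L^2(1,T)$, by Young's inequality for $F$ and by the case $m=8/5$, $\theta=7/8$ for $u\cdot\na u$. In particular the Duhamel integral converges in $\mathscr C^1_b$ for almost every $t$. It remains to reduce $\eps_0$ so that $C\eps_0\le1/4$.
\end{proof}

\section{Incompressibility and the change of variables in velocity}\label{sec4}

The following lemma replaces \cite[Lemma 4.4]{HKMM}, which assumes \eqref{L1lip}. Matrices are measured in operator norm.

\begin{lem}\label{jac}
Let $u\in L^1(t_1,t;\mathscr C^1_b)$ be divergence free, with $\|\na u\|_{L^2(t_1,t;L^\infty)}\le1/4$. Then for every $x$, the map $\Gamma:v\mapsto V(t_1;t,x,v)$ is a $\mathscr C^1$ diffeomorphism of $\R^3$, and
$$\det D_v\Gamma\ge\tfrac13e^{3(t-t_1)}.$$
\end{lem}

\begin{proof}
The flow is $\mathscr C^1$ in $(x,v)$. Fix a trajectory and let $A(s):=D_xu(s,X(s))$. Then $\tr A=0$ and $\|A\|_{L^2(t_1,t)}\le1/4$. The matrices $Y=D_vX$ and $Q=D_vV$ form the unique solution of
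\begin{equation}\label{var}
\dot Y=Q,\qquad\dot Q=AY-Q,\qquad Y(t)=0,\quad Q(t)=\mathrm{Id}.
\end{equation}
Consider the backward Riccati equation $\dot R=R+RAR-\mathrm{Id}$, $R(t)=0$, that is,
\begin{equation}\label{ric}
R(s)=(1-e^{s-t})\mathrm{Id}-\int_s^te^{s-\tau}(RAR)(\tau)\dd\tau.
\end{equation}
As long as $|R|\le2$ on $[s,t]$, the Cauchy-Schwarz inequality gives $|R(s)|\le1+4\|A\|_{L^2}/\sqrt2<2$. So $R$ exists on all of $[t_1,t]$, and $|R|\le2$.

Let $Q$ solve $\dot Q=-(\mathrm{Id}+AR)Q$ with $Q(t)=\mathrm{Id}$, and let $Y=-RQ$. A direct computation shows that this pair solves \eqref{var}. By Liouville's formula,
$$\det D_v\Gamma=\det Q(t_1)=e^{3(t-t_1)}\exp\Big(\int_{t_1}^t\tr(AR)\dd s\Big).$$
The first term of \eqref{ric} is a multiple of the identity and $\tr A=0$, so it does not contribute to $\tr(AR)$. Hence, by Young's inequality,
$$\Big|\int_{t_1}^t\tr(AR)\dd s\Big|\le12\int_{t_1}^t\int_s^te^{s-\tau}|A(s)||A(\tau)|\dd\tau\dd s\le12\|A\|_{L^2}^2\le\frac34.$$
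This gives the lower bound on the determinant.

Finally, $\Gamma(v)-e^{t-t_1}v$ is bounded, by \eqref{duhv}. Thus $\Gamma$ is a proper local diffeomorphism of $\R^3$, and therefore a global one.
\end{proof}

\begin{coro}\label{moments}
If a global weak solution satisfies the assumptions of Lemma~\ref{jac}, then
\begin{align*}
\|\rho_f(t)\|_\infty&\le CN_q(f(t_1)),\\
\|j_f(t)\|_\infty&\le CN_q(f(t_1))\Big(e^{t_1-t}+\int_{t_1}^te^{\tau-t}\|u(\tau)\|_\infty\dd\tau\Big).
\end{align*}
\end{coro}

\begin{proof}
By \eqref{rep}, $f(t,x,v)\le e^{3(t-t_1)}N_q(f(t_1))(1+|\Gamma(v)|)^{-q}$. By \eqref{duhv}, $|v|\le e^{t_1-t}|\Gamma(v)|+\int_{t_1}^te^{\tau-t}\|u\|_\infty\dd\tau$. Integrate in $v$, change variables to $w=\Gamma(v)$, and use $q>4$.
\end{proof}

\section{The bootstrap argument}\label{sec5}

\subsection{A criterion for the density bound}

\begin{propo}\label{crit}
There is $\eps_1>0$, depending only on $q$, such that the following holds. Let $t_0$ be a good time of a global weak solution, and set $N_*:=N_q(f(t_0))$ and $\mathscr D:=\int_{t_0}^\infty\D_f\dd t$. If
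\begin{equation}\label{critcond}
\|u(t_0)\|_{\dot H^{1/2}}\le\eps_1,\qquad M\mathscr D\,(N_*^{2/3}+N_*^6)\le\eps_1,
\end{equation}
then $\|\rho_f(t)\|_\infty\le CN_*$ for all $t\ge t_0$. Moreover, on $[t_0+1,+\infty)$, $u$ belongs to $L^2_t\mathscr C^1_b$, and locally in time to $L^2_tH^2\cap H^1_tL^2$.
\end{propo}

\begin{proof}
Since $t_0$ is good, we may translate time and assume $t_0=0$. Let
$$a(T):=\|u(0)\|_{\dot H^{1/2}}+\|F\|_{L^2(0,T;L^{4/3})}+\|F\|_{L^2(0,T;L^4)}.$$
By \eqref{Fp},
\begin{equation}\label{F1}
\|F\|_{L^2(\R_+;L^1)}\le(M\mathscr D)^{1/2}.
\end{equation}
Also $\|F\|_4\le\|j_f\|_4+\|\rho_f\|_{12}\|u\|_6$ is locally square integrable in time, by Proposition~\ref{local}. So $a$ is finite and continuous, with $a(0)\le\eps_1$.

Suppose that $a(T)\le\eps_0$. Then Lemma~\ref{NS} applies on $[0,T]$. For $t\le\min(1,T)$ we have $U(t)\le1/4$, and \eqref{Nbound} gives $N_q(f(t))\le CN_*$. We use \eqref{rhoN} for these times, and Corollary~\ref{moments} with $t_1=1$ for $1\le t\le T$. This gives $\|\rho_f\|_\infty\le CN_*$ on $[0,T]$, and
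$$\|F(t)\|_\infty\le CN_*\Big(e^{-t}+\|u(t)\|_\infty+\int_0^te^{\tau-t}\|u(\tau)\|_\infty\dd\tau\Big).$$
Hence $\|F\|_{L^2(0,T;L^\infty)}\le CN_*$. Interpolating with \eqref{F1}, we get
$$\|F\|_{L^2(0,T;L^p)}\le C(M\mathscr D)^{\frac1{2p}}N_*^{1-\frac1p}.$$
With $p=4/3$ and $p=4$, this yields
$$a(T)\le\eps_1+C(M\mathscr DN_*^{2/3})^{3/8}+C(M\mathscr DN_*^6)^{1/8}\le\eps_0/2$$
if $\eps_1$ is small enough. By continuity, $a(T)\le\eps_0/2$ for all $T$. The density bound therefore holds for all times, and the regularity of $u$ follows from Proposition~\ref{FK} and Lemma~\ref{NS}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We check \eqref{critcond} under each hypothesis. We may assume $\E_0:=\E(0)>0$.

\medskip\noindent\emph{Under \eqref{H1}.} Let $T:=2\eps_1^{-4}\E_0^2$. By \eqref{energy}, there is a good time $t_0\le T$ with $\|\na u(t_0)\|_2^2\le\E_0/T$. At this time,
$$\|u(t_0)\|_{\dot H^{1/2}}^4\le\|u(t_0)\|_2^2\|\na u(t_0)\|_2^2\le2\E_0^2/T=\eps_1^4.$$
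We now bound $f$ on $[0,T]$. By \eqref{Ubound} and $\|\rho_f\|_4^4\le M\|\rho_f\|_\infty^3$, there is $C_1=C_1(q)$ such that, for $t\le T$,
\begin{equation}\label{Uboot}
U(t)\le C_1\E_0+C\Big(\E_0^{13}M\sup_{[0,t]}\|\rho_f\|_\infty^3\Big)^{1/8}.
\end{equation}
If $t\le T$ and $U(t)\le C_1\E_0+1$, then \eqref{Nbound} and \eqref{rhoN} give
\begin{equation}\label{Nboot}
N_q(f(s))+\|\rho_f(s)\|_\infty\le Ce^{C\E_0^2}N\qquad\text{for }s\le t.
\end{equation}
Since $MN^3\le\Lambda$, the last term of \eqref{Uboot} is then at most $(Ce^{C\E_0^2}\E_0\Lambda)^{1/8}$. By \eqref{H1}, this is at most $1/2$ if $C_0$ is large. As $U$ is continuous and $U(0)=0$, estimate \eqref{Nboot} holds on all of $[0,T]$.

Finally $\mathscr D\le\E_0$, so that
$$M\mathscr D(N_*^{2/3}+N_*^6)\le Ce^{C\E_0^2}\E_0\Lambda\le\eps_1$$
if $C_0$ is large. Thus \eqref{critcond} holds.

\medskip\noindent\emph{Under \eqref{H2}.} We take $t_0=0$, and only need to bound $\mathscr D$. Let $\bar u$ be a Leray solution of the Navier-Stokes equations without source, with data $u_0$. If $C_0$ is large, Proposition~\ref{FK} and Lemma~\ref{NS} give $\bar u\in L^4(\R_+;\dot H^1)$ and
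$$\|\bar u\|_{L^2(\R_+;L^\infty)}\le C\|u_0\|_{\dot H^{1/2}}\le1.$$
The classical weak-strong stability inequality \cite[Chapter 3]{CDGG} for $w=u-\bar u$ reads
$$\tfrac12\|w(t)\|_2^2+\int_0^t\|\na w\|_2^2\dd s\le\int_0^t\!\!\int F\cdot w\dd x\dd s+\int_0^t\|\bar u\|_\infty\|w\|_2\|\na w\|_2\dd s.$$
We add the time integral of \eqref{kin}. The terms $F\cdot u$ cancel, and $|\int F\cdot\bar u\dd x|\le\sqrt{M\D_f}\,\|\bar u\|_\infty$. By Young's inequality,
$$\|w(t)\|_2^2+\int_0^t\D_f\dd s\le2\K(0)+\int_0^t\|\bar u\|_\infty^2\big(M+\|w\|_2^2\big)\dd s.$$
Gronwall's lemma gives $\mathscr D\le C(\K(0)+M\|u_0\|_{\dot H^{1/2}}^2)$. So \eqref{H2} implies \eqref{critcond} if $C_0$ is large.

\medskip

In both cases, Propositions~\ref{local} and~\ref{crit} show that $\rho_f\in L^\infty(\R_+\times\R^3)$ and that $u\in L^2(T_\star,+\infty;\mathscr C^1_b)$, with $T_\star=t_0+1$. In particular $\|\rho_f\|_{3/2}$ is bounded, and the remaining assertions follow from Theorem~\ref{cond}.\qed

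\subsection{Decay of the dissipation and proof of Corollary~\ref{cor}}

As in \cite{LSZ,Dan}, we treat $\D$ as a higher order energy. Here $t\ge T_\star$, and constants may depend on the solution. Testing \eqref{ns} with $\pa_tu$ gives
$$\frac12\frac{\mathrm d}{\mathrm dt}\|\na u\|_2^2+\|\pa_tu\|_2^2=\int(F-u\cdot\na u)\cdot\pa_tu\dd x.$$
Differentiating $|V-u(t,X)|^2$ along the flow, as in \cite[Section 4]{HK}, gives
$$\tfrac12\D_f'+\D_f=-\int F\cdot(\pa_tu+u\cdot\na u)\dd x-\iint f\,(v-u)\cdot\big((v-u)\cdot\na u\big)\dd v\dd x.$$
This computation is justified by mollifying $u$, since $\rho_f$ is bounded and $u$ has the regularity stated in Proposition~\ref{crit}. In the sum of the two identities, the terms $F\cdot\pa_tu$ cancel. Using $\|F\|_2^2\le C\D_f$ and Young's inequality, we find
$$\D'+\|\pa_tu\|_2^2+\D_f\le C\|u\|_{W^{1,\infty}}^2\D.$$
The coefficient on the right is integrable on $(T_\star,+\infty)$. Hence, for $t\ge s\ge T_\star$,
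\begin{equation}\label{Dmono}
\D(t)+\int_s^t\big(\|\pa_\tau u\|_2^2+\D_f\big)\dd\tau\le C\D(s).
\end{equation}
Averaging over $s\in[t/2,t]$ gives $\D(t)\le C\bar\E(t/2)/t=O(t^{-\alpha-1})$.

Next, \eqref{ns} gives $\|\na^2u\|_2\le C(\|\pa_tu\|_2+\|u\|_\infty\|\na u\|_2+\|F\|_2)$. So $\int_t^\infty\|\na^2u\|_2^2\dd s\le C\D(t)$, by \eqref{Dmono}. Agmon's inequality $\|u\|_\infty^2\le C\|\na u\|_2\|\na^2u\|_2$ then yields
$$\int_t^\infty\|u\|_\infty^2\dd s\le C\big(\bar\E(t)\D(t)\big)^{1/2}=O(t^{-\alpha-1/2}).$$
If $\alpha>1/2$, the Cauchy-Schwarz inequality on dyadic intervals gives $\int_t^\infty\|u\|_\infty\dd s=O(t^{1/4-\alpha/2})$.

Along the trajectories $(X,V)(t;0,z)$ we have $\frac{\mathrm d}{\mathrm dt}(X+V)=u(t,X)$. So $X+V$ has a limit $X_\infty(z)$, and $|X(t)-X_\infty|\le|V(t)|+\int_t^\infty\|u\|_\infty\dd s$. Let $\rho^\infty$ be the image of $f_0$ under $X_\infty$. Coupling $(X(t),V(t))$ with $(X_\infty,0)$, we get
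$$W_1\big(f(t),\rho^\infty\otimes\delta_{v=0}\big)\le2\sqrt{2M\K(t)}+M\int_t^\infty\|u\|_\infty\dd s.$$
By \eqref{coer}, $\K(t)=O(t^{-\alpha-1})$, and the stated rate follows. The measure $\rho^\infty$ has mass $M$ and is the weak limit of the uniformly bounded functions $\rho_f(t)$. It therefore belongs to $L^1\cap L^\infty$.\qed

\section{A travelling trap}\label{sec6}

We prove Proposition~\ref{trap}. The particles are confined by an oscillating strain, on the principle of the Paul trap \cite{Paul}, in a ball that moves and shrinks.

Let $S=\mathrm{diag}(1,1,-2)$ and $A(t)=\omega\cos(\omega t)S$, and consider
\begin{equation}\label{mathieu}
\ddot y+\dot y=A(t)y.
\end{equation}
With $z=\dot y-\sin(\omega t)Sy$, this becomes
$$\dot y=z+\sin(\omega t)Sy,\qquad\dot z=-\big(\mathrm{Id}+\sin(\omega t)S\big)\big(z+\sin(\omega t)Sy\big).$$
The averaged system is $\dot y=z$, $\dot z=-z-\frac12S^2y$. The eigenvalues of its matrix $\bar B$ have negative real parts. The evolution over one period differs from $\mathrm{Id}+\frac{2\pi}\omega\bar B$ by at most $C\omega^{-2}$. For large $\omega$, it is thus a strict contraction in a Lyapunov norm for $\bar B$. We fix such an $\omega$. There are then $\lambda\in(0,1]$ and $C_2\ge1$ such that all solutions of \eqref{mathieu} satisfy
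$$|y(t)|+|\dot y(t)|\le C_2e^{-\lambda t}\big(|y(0)|+|\dot y(0)|\big).$$

Let $c(0)=0$, $\dot c=(1+e^{-\lambda t})e_1$ and $r(t)=r_0e^{-\lambda t}$, with $0<r_0\le1$. Let $\chi\in\mathscr C^\infty_c(\R^3)$ equal $1$ near the closed unit ball. Writing $y=x-c(t)$, set
$$u(t,x):=\operatorname{curl}\Big[\chi\Big(\frac yr\Big)\Big(\frac12(\dot c+\ddot c)\times y-\frac13\,y\times Ay\Big)\Big].$$
This field is smooth, compactly supported and divergence free. Since $\tr A=0$, it equals $\dot c+\ddot c+Ay$ for $|y|\le r$. By scaling, with $C$ independent of $r_0$,
$$\|\na u\|_2^2\le Cr,\qquad\|u\|_2^2+\Big|\frac{\mathrm d}{\mathrm dt}\|u\|_2^2\Big|\le Cr^3.$$

Let $f$ solve \eqref{vlasov}, with a smooth datum $f_0\ge0$ of mass $1$ supported in $\{|x|+|v-2e_1|\le r_0/C_2\}$. For every trajectory issued from this set, $y=X-c$ solves \eqref{mathieu} and satisfies $|y|+|\dot y|\le r$. Hence $|V-\dot c|+|\dot V-\ddot c|\le Cr$. Since $\K'+\D_f=\iint f_0\,(V\cdot\dot V+|\dot V|^2)\dd v\dd x$, we get
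$$\E'+\D\le\dot c\cdot\ddot c+|\ddot c|^2+Cr\le(-\lambda+Cr_0)e^{-\lambda t}.$$
This is negative for small $r_0$. On the other hand $V\to e_1$ uniformly on the support of $f_0$, so $\E(t)\to1/2$.\qed

\end{document}
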